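\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{lemmaA}{Lemma A.1}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Non-ergodicity on Cantor tree surfaces]{A length-area proof of non-ergodicity on Cantor tree surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geodesic flow of a hyperbolic Riemann surface fails to be ergodic exactly when the surface has a Green's function. Pandazis proved that a Cantor tree or blooming Cantor tree surface has one if its cuff lengths decrease along the ends and lie between $C_1n^r/2^n$ and $C_2/n^2$ at level $n$, where $r>1$. We give a short proof by the length-area method. The geometry it needs is the collar lemma and one integral over the annular cover of a cuff. The twists never appear, and a constant upper bound on the cuff lengths is enough.
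\end{abstract}

\maketitle

\section{Introduction}

We write $X\in O_G$, and call the Riemann surface $X$ \emph{parabolic}, when $X$ carries no Green's function (Ahlfors-Sario \cite{AS}). For a surface with a conformal hyperbolic metric, this property is equivalent to ergodicity of the geodesic flow and to recurrence of Brownian motion (see Nicholls \cite{Nicholls}, Grigor'yan \cite{Grigoryan}). If $X$ is glued from infinitely many geodesic pairs of pants, one would like to read off its type from the lengths $\ell(\alpha)$ of their boundary geodesics, the \emph{cuffs}.

A \emph{Cantor tree surface} $X_C$ results from gluing pairs of pants, with arbitrary twists, in the pattern of the trivalent tree. Fix a cuff $\alpha_0$. For $n\ge1$, the cuffs $n$ steps away from $\alpha_0$ form \emph{level $n$} and are denoted by $\alpha_n^j$, $1\le j\le 2^{n+1}$. Each $\alpha_n^j$ bounds a pair of pants together with two cuffs of level $n+1$, its \emph{children}.

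McMullen \cite{McMullen} showed that $X_C\notin O_G$ when the cuff lengths lie between two positive constants. At the other extreme, Basmajian, Hakobyan and \v Sari\'c \cite{BHS} obtained $X_C\in O_G$ when $\ell(\alpha_n^j)\le Cn/2^n$. \v Sari\'c \cite{Saric} found that $X_C\notin O_G$ when $\ell(\alpha_n^j)=n^r/2^n$ with $r>2$. Pandazis \cite{Pandazis} closed the gap in the exponent. He proved that $X_C\notin O_G$ when the lengths decrease along each end and
\begin{equation}\label{eq:pandazis}
C_1\frac{n^r}{2^n}\le \ell(\alpha_n^j)\le \frac{C_2}{n^2}
\end{equation}
for some $r>1$ and $C_1,C_2>0$. We prove his theorem in the following stronger form.

\begin{theorem}\label{thm:cantor}
Let $X_C$ be a Cantor tree surface whose cuff lengths are bounded above. If there are $r>1$ and $C_1>0$ such that
\begin{equation}\label{eq:lower}
\ell(\alpha_n^j)\ge C_1\frac{n^r}{2^n}\qquad\text{for all $n\ge 1$ and all $j$,}
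\end{equation}
then $X_C\notin O_G$.
\end{theorem}

A \emph{blooming Cantor tree surface} $\tilde X_C$ has the same pattern, except that any of the cuffs may be replaced by a compact surface with two boundary geodesics and genus at most a fixed number $C$. Each inserted surface comes with a pants decomposition, and the name $\alpha_n^j$ passes to its boundary component farther from $\alpha_0$. As in \cite{Pandazis}, the cuff lengths are assumed to decrease, not necessarily strictly, as one moves away from $\alpha_0$, including across the inserted surfaces. Together with \eqref{eq:pandazis} this bounds all cuff lengths above, so the next statement contains \cite[Theorem 1.2]{Pandazis}.

\begin{theorem}\label{thm:blooming}
Let $\tilde X_C$ be a blooming Cantor tree surface whose cuff lengths are bounded above and decrease along each end. If \eqref{eq:lower} holds for some $r>1$ and $C_1>0$, then $\tilde X_C\notin O_G$.
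\end{theorem}

The proof in \cite{Pandazis} removes the twists by a quasiconformal map, builds a partial measured foliation on Lambert quadrilaterals, estimates it by hyperbolic trigonometry, and applies a criterion from \cite{Saric} that rests on quadratic differentials. More recently, Bordenave, Dong and \v Sari\'c \cite[Theorem 1.1]{BDS} proved that a surface with cuff lengths bounded above is parabolic if and only if the random walk on its pants graph, with the cuff lengths as conductances, is recurrent. Both theorems above follow from this result, and Theorem \ref{thm:cantor} is contained in \cite[Theorem 1.4]{BDS}. Their route to non-parabolicity goes through train tracks and a theorem on the realization of measured laminations by finite-area quadratic differentials.

What is new here is the proof, which constructs no foliation and uses no result of these papers. A level set of a compactly supported test function has to cut every route down the tree. One of its components is therefore either long in the hyperbolic metric or homotopic to a cuff on the route. A single density of area $O(1/\ell(\alpha))$ for each cuff $\alpha$ detects both possibilities, and the Cauchy-Schwarz inequality does the rest.

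The tools are classical. The length-area method is that of Ahlfors and Beurling (see \cite{AS}). The density comes from the flat metric on the annular cover, which underlies Maskit's comparison of hyperbolic and extremal length \cite{Maskit}. Averaging over random paths is a standard way to prove that a network is transient (see Lyons-Peres \cite{LP}). Weights of order $2^{-n}$ at level $n$ are also used in \cite{Pandazis}.

\section{Random paths and a sufficient condition for non-parabolicity}

In this section $X$ is a connected surface glued from infinitely many compact geodesic pairs of pants, and every cuff has length at most $L$. Arc length $ds$, area $dA$ and gradients refer to the hyperbolic metric. We quote two standard results.

\smallskip
\noindent\emph{The capacity criterion} \cite[Theorem 5.1]{Grigoryan}. Suppose that there are a compact set $E\subset X$ and $c>0$ such that $\int_X|\nabla u|^2\,dA\ge c$ for every smooth compactly supported function $u$ equal to $1$ on $E$. Then $X\notin O_G$.

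\smallskip
\noindent\emph{The collar lemma} \cite[Proposition 3.1.8 and Theorem 4.1.1]{Buser}. Put $w=\sinh^{-1}(1/\sinh(L/2))$. The closed $w$-neighborhoods of the cuffs, which we call \emph{collars}, are pairwise disjoint annuli with the cuffs as core curves. In particular, $X$ is complete.

\begin{definition}
A \emph{path} from a cuff $\beta_0$ is an infinite sequence of distinct cuffs $\beta_0,\beta_1,\dots$ such that $\beta_{i-1}$ and $\beta_i$ bound a pair of pants $P_i$, and $P_1,P_2,\dots$ are distinct. A \emph{random path} is a probability measure on the paths from a fixed cuff $\beta_0$. We write $m(\alpha)$ for the probability that the path contains the cuff $\alpha$.
\end{definition}

\begin{theorem}\label{thm:criterion}
If some random path satisfies $\displaystyle M:=\sum_\alpha \frac{m(\alpha)^2}{\ell(\alpha)}<\infty$, then $X\notin O_G$.
\end{theorem}

For a cuff $\alpha$, let $N(\alpha)$ be the union of the pairs of pants bounded by $\alpha$ and of those adjacent to them. It consists of at most six pairs of pants, so its area is at most $12\pi$. A given pair of pants lies in $N(\alpha)$ for at most nine cuffs $\alpha$. Define
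$$
f_\alpha(z)=\frac{1}{\ell(\alpha)\cosh \operatorname{dist}(z,\alpha)},
\qquad
\rho_\alpha=
\begin{cases}
\max\{f_\alpha,\,1/w\} & \text{on } N(\alpha),\\
0 & \text{elsewhere.}
\end{cases}
$$
Lemma A.1 in the appendix shows that $\int_X f_\alpha^2\,dA\le\pi/\ell(\alpha)$, and that $\int_\gamma f_\alpha\,ds\ge1$ for closed curves $\gamma$ homotopic to $\alpha$. The first inequality and $\ell(\alpha)\le L$ give
\begin{equation}\label{eq:area}
\int_X\rho_\alpha^2\,dA\le\frac{\pi}{\ell(\alpha)}+\frac{12\pi}{w^2}\le\frac{K}{\ell(\alpha)},
\qquad\text{where } K=\pi+\frac{12\pi L}{w^2}.
\end{equation}

\begin{lemma}\label{lem:level}
Let $u$ be smooth, compactly supported and equal to $1$ on $N(\beta_0)$, and let $t\in(0,1)$ be a regular value of $u$. Then every path from $\beta_0$ contains a cuff $\alpha$ with $\int_{\{u=t\}}\rho_\alpha\,ds\ge1$.
\end{lemma}

\begin{proof}
The set $\{u=t\}$ is a finite union of disjoint smooth simple closed curves that miss $N(\beta_0)$. Draw a proper ray $\sigma$, transverse to these curves, that starts on $\beta_0$, runs through $P_1,P_2,\dots$ in turn, and meets only the cuffs of the path. Along $\sigma$ the function $u$ starts at $1$ and is eventually $0$. Hence $\sigma$ crosses $\{u=t\}$ an odd number of times, and so it crosses some component $\gamma$ an odd number of times.

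Choose $i$ such that $\gamma$ meets $P_i$, and let $P_i^+$ be the union of $P_i$ and the collars of its cuffs. A collar meets no cuff but its own, so $P_i^+\subset N(\alpha)$ for every cuff $\alpha$ of $P_i$.

\emph{Suppose that $\gamma$ has length at least $w$.} An arc of $\gamma$ of length $w$ that starts in $P_i$ stays in $P_i^+$, where $\rho_{\beta_i}\ge1/w$. Thus $\alpha=\beta_i$ works.

\emph{Suppose that $\gamma$ has length less than $w$.} If $\gamma$ meets a cuff of $P_i$, it lies in the collar of that cuff. Otherwise it lies in the interior of $P_i$. A simple closed curve in an annulus or a pair of pants is contractible or homotopic to a boundary component. So $\gamma$ is homotopic, within $P_i^+$, to a point or to a cuff of $P_i$. Since $\gamma$ misses $N(\beta_0)$, the cuff $\beta_0$ does not bound $P_i$, and $P_i^+$ does not contain the initial point of $\sigma$. The homotopy therefore preserves the parity of the number of crossings with $\sigma$. This number is odd, so $\gamma$ is homotopic to a cuff $\alpha$ of $P_i$ that $\sigma$ crosses. That cuff belongs to the path. As $\gamma\subset N(\alpha)$, Lemma A.1 gives $\int_\gamma\rho_\alpha\,ds\ge\int_\gamma f_\alpha\,ds\ge1$.
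\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\rho=\sum_\alpha m(\alpha)\rho_\alpha$. At a point on no cuff, at most nine terms are nonzero. By \eqref{eq:area},
$$
\int_X\rho^2\,dA\le 9\sum_\alpha m(\alpha)^2\int_X\rho_\alpha^2\,dA\le 9KM.
$$
For $u$ and $t$ as in Lemma \ref{lem:level}, every path satisfies $\sum_{i}\int_{\{u=t\}}\rho_{\beta_i}\,ds\ge1$. Taking the expectation over the random path gives $\int_{\{u=t\}}\rho\,ds\ge1$. Almost every $t$ is a regular value by Sard's theorem. The coarea formula and the Cauchy-Schwarz inequality now yield
$$
1\le\int_0^1\int_{\{u=t\}}\rho\,ds\,dt
\le\int_X\rho\,|\nabla u|\,dA
\le\Big(9KM\int_X|\nabla u|^2\,dA\Big)^{1/2}.
$$
The capacity criterion applies with $E=N(\beta_0)$ and $c=1/(9KM)$.
\end{proof}

\section{Proof of Theorems \ref{thm:cantor} and \ref{thm:blooming}}

On $X_C$, start at $\beta_0=\alpha_1^1$ and at each step move to one of the two children, chosen by a fair coin. At level $n$ this random path can visit $2^{n-1}$ cuffs, each with probability $2^{1-n}$. By \eqref{eq:lower},
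$$
M\le\sum_{n=1}^\infty 2^{n-1}\cdot 4^{1-n}\cdot\frac{2^n}{C_1n^r}
=\frac{2}{C_1}\sum_{n=1}^\infty\frac1{n^r}<\infty .
$$
Theorem \ref{thm:criterion} gives $X_C\notin O_G$, which proves Theorem \ref{thm:cantor}.

On $\tilde X_C$, toss the same coins, and cross each inserted surface along a fixed shortest chain of pairs of pants from its near boundary to its far boundary $\alpha_n^j$. An inserted surface consists of at most $2C$ pairs of pants, so the chain contributes at most $2C+1$ cuffs to the path, counting $\alpha_n^j$. Each of them is visited with the same probability as $\alpha_n^j$, and is at least as long as $\alpha_n^j$ because the lengths decrease. The bound on $M$ is therefore multiplied by at most $2C+1$. Hence $\tilde X_C\notin O_G$, which proves Theorem \ref{thm:blooming}. \qed

\begin{remark}
The same sums converge if $n^r$ is replaced by any positive $\psi(n)$ with $\sum_n 1/\psi(n)<\infty$, which is the non-parabolicity condition of \cite[Theorem 1.4]{BDS}. In Theorem \ref{thm:blooming}, monotonicity serves only to bound below the cuffs on one chain across each inserted surface. The other cuffs of that surface may be arbitrarily short.
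\end{remark}

\section*{Appendix A}

We verify the two properties of the function $f_\alpha$ used in Section 2.

\begin{lemmaA}
Let $\alpha$ be a cuff of length $\ell$. Then $\int_X f_\alpha^2\,dA\le\pi/\ell$, and $\int_\gamma f_\alpha\,ds\ge1$ for every smooth closed curve $\gamma$ freely homotopic to $\alpha$.
\end{lemmaA}

\begin{proof}
Let $p:Y\to X$ be the annular cover associated with $\alpha$. In Fermi coordinates about its core geodesic $\{y=0\}$,
$$
Y=(\mathbb R/\ell\mathbb Z)\times\mathbb R,\qquad
ds^2=\cosh^2y\,dx^2+dy^2,\qquad dA=\cosh y\,dx\,dy .
$$
The map $p$ is a local isometry that takes the core onto $\alpha$. Hence $\operatorname{dist}(p(x,y),\alpha)\le|y|$, that is,
\begin{equation}\label{eq:cover}
f_\alpha(p(x,y))\ge\frac1{\ell\cosh y}.
\end{equation}
Every $z\in X$ has a preimage at which \eqref{eq:cover} is an equality: lift a shortest geodesic from $\alpha$ to $z$, which is orthogonal to $\alpha$, starting on the core. Integrating over the closed set of points of $Y$ where equality holds, we get
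$$
\int_X f_\alpha^2\,dA\le\int_0^\ell\!\int_{-\infty}^{\infty}\frac{\cosh y}{\ell^2\cosh^2y}\,dy\,dx=\frac{\pi}{\ell}.
$$
The curve $\gamma$ lifts to a closed curve $\tilde\gamma$ that winds once around $Y$. By \eqref{eq:cover} and $ds\ge\cosh y\,|dx|$,
\[
\int_\gamma f_\alpha\,ds\ge\frac1\ell\int_{\tilde\gamma}|dx|\ge1. \qedhere
\]
\end{proof}

\end{document}
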